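\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Lset}{\mathcal{L}}
\newcommand{\Uset}{\mathcal{U}}
\newcommand{\DB}{\textsf{Degree-Bounded}}
\newcommand{\kCS}{\textsf{$k$-Connected Subgraph}}
\newcommand{\kOS}{\textsf{$k$-Out-connected Subgraph}}
\newcommand{\ElC}{\textsf{Element-Connectivity Survivable Network}}
\newcommand{\boxedtext}[1]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}#1\end{minipage}}\end{center}}

\title{Nearly tight additive approximation for\\ degree-bounded node-connectivity network design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how closely degree bounds can be met by a subgraph that has to satisfy node-connectivity requirements. For spanning trees the bounds can be met up to an additive error of $1$, and for edge-connectivity requirements at most $k$ up to $O(k)$. For node-connectivity only multiplicative guarantees were known, even for $k=2$.

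We determine the best additive error up to a factor $O(k)$. For $k$-connectivity and $k$-out-connectivity, directed or undirected, and for element-connectivity, we give polynomial time algorithms that exceed each degree bound $b(v)$ by $O(k2^k)$. We prove that for every fixed $k\ge14$ an error of $2^{k-12}$ is NP-hard to achieve in each of these problems, even without costs and with equal bounds on all nodes.

For $k$-connected spanning subgraphs with edge costs, we obtain cost ratio $O(1/\epsilon)$ with degrees $(1+\epsilon)b(v)+O(k2^k)$. We also obtain constant cost ratio with degrees below $2b(v)+4k\le6b(v)$. This gives the first constant ratio for the minimum-degree $k$-connected spanning subgraph problem that holds for all $n$ and $k$.
\end{abstract}

\section{Introduction}

\subsection{Problem definition}

In each of our problems the input consists of a graph $G=(V,E)$ on $n$ nodes, costs $c\colon E\to\mathbb{R}_+$, and integer bounds $b(v)$ for the nodes $v$ of a set $B\subseteq V$. For $F\subseteq E$, let $\deg_F(v)$ be the degree of $v$ in $(V,F)$. In a digraph, ``degree'' always means out-degree. We seek a cheapest $F$ that has $\deg_F(v)\le b(v)$ for all $v\in B$ and meets one of the following requirements.

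\boxedtext{\textbf{\emph{Degree-Bounded $k$-Connected Subgraph}}\\
$G$ is a simple graph or digraph with $n>k$. The subgraph $(V,F)$ must remain connected (strongly connected, if directed) after the deletion of any set of at most $k-1$ nodes.}

\boxedtext{\textbf{\emph{Degree-Bounded $k$-Out-connected Subgraph}}\\
$G$ is a graph or digraph with a root $s$. For every $v\ne s$, the subgraph $(V,F)$ must contain $k$ internally disjoint paths from $s$ to $v$.}

\boxedtext{\textbf{\emph{Degree-Bounded Element-Connectivity Survivable Network}}\\
$G$ is undirected, and we are given terminals $T\subseteq V$ and integers $r(u,v)\le k$ for $u,v\in T$. The subgraph $(V,F)$ must contain $r(u,v)$ paths between $u$ and $v$, no two of which share an edge or a non-terminal.}

Counting the directed and undirected versions separately, we call these \emph{the five problems}. Even feasibility is NP-hard to decide, so the degree bounds have to be relaxed. A polynomial time algorithm has \emph{ratio} $(\alpha,\beta(b(v)))$ if on every feasible instance it returns a subgraph of the required connectivity, of cost at most $\alpha$ times the optimum, in which each $v\in B$ has degree at most $\beta(b(v))$. We write $\alpha=\infty$ when nothing is claimed about the cost.

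The \emph{minimum-degree version} of a problem has no costs or bounds, and asks for a subgraph of the required connectivity with the smallest maximum degree $\Delta^*$. By trying all uniform bounds, ratio $(\alpha,\beta(b(v)))$ yields maximum degree at most $\beta(\Delta^*)$.

\subsection{Previous work}

\subsubsection{Edge-connectivity with degree bounds}

The best results here are additive. F\"urer and Raghavachari \cite{FR} find a spanning or Steiner tree of maximum degree at most $\Delta^*+1$. For spanning trees with costs, Goemans \cite{Goe} obtained ratio $(1,b(v)+2)$, and Singh and Lau \cite{SL} obtained $(1,b(v)+1)$.

For general undirected requirements at most $k$, Lau, Naor, Salavatipour, and Singh \cite{LNSS} extended the iterative rounding method of Jain \cite{Jain} and obtained $(2,2b(v)+3)$. Lau and Singh \cite{LS} proved the additive ratio $(2,b(v)+6k+3)$, and showed that an error of $\Omega(k)$ is unavoidable relative to the LP relaxation. Lau and Zhou \cite{LZ} improved the degrees to $\min\{b(v)+3k,\,2b(v)+2\}$. For $k$-edge-connected spanning subgraphs, Kumar and Swamy \cite{KS} achieve a constant additive error by giving up a constant amount of connectivity.

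For rooted edge-connectivity in digraphs, Bansal, Khandekar, and Nagarajan \cite{BKN} gave ratio $(1/\epsilon,\lceil b(v)/(1-\epsilon)\rceil+4)$ for $0\le\epsilon\le1/2$. They also showed that this trade-off is essentially the best one the LP allows.

\subsubsection{Node-connectivity without degree bounds}

Fleischer, Jain, and Williamson \cite{FJW} obtained ratio $2$ for \ElC. For undirected \kCS, Cheriyan and V\'egh \cite{CV} obtained ratio $6$ when $n$ is large compared with $k$. Belgi and Nutov \cite{BN} recently gave constant ratios for all $n$ and $k$, namely $12$ for digraphs and $23$ for undirected graphs.

\subsubsection{Node-connectivity with degree bounds}

Feder, Motwani, and Zhu \cite{FMZ} approximated the minimum-degree version of {\kCS} within a factor $O(k\log n)$, in time $n^{O(k)}$. Khandekar, Kortsarz, and Nutov \cite{KKN} obtained $(4,6b(v)+6)$ for $k=2$. Nutov \cite{Nut} obtained $(O(\log k),O(2^k)\cdot b(v))$ for out-connectivity and element-connectivity.

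Our starting point is the paper of Fukunaga, Nutov, and Ravi \cite{FNR}. It gives ratio $(2,2b(v)+2k-1)$ for directed $k$-out-connectivity, and ratios $(4,4b(v)+O(k))$ and $(\infty,2b(v)+O(k^2))$ for element-connectivity. For $k$-connectivity it gives $(O(k),2b(v)+O(k\sqrt k))$ in general, and $(12,8b(v)+O(k))$ for undirected graphs with $n=\Omega(k^3)$. Ene and Vakilian \cite{EV} removed the dependence on $k$ from several of these ratios. They obtained $(3,6b(v)+5)$ for element-connectivity, $(3,6b(v)+3)$ for out-connectivity, and $(15,34b(v)+17)$ for undirected $k$-connectivity with $n=\Omega(k^3)$.

Two differences from edge-connectivity remained. First, all these algorithms multiply $b(v)$ by at least $2$. The additive result of \cite{LS} carries over to element-connectivity only when the bounded nodes are terminals, that is, when they cannot fail. We know of no additive guarantee otherwise, even for $k=2$. Second, for general $n$ and $k$ the best ratio for the minimum-degree version of {\kCS} was the $O(\sqrt k)$ that follows from \cite{FNR}.

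\subsection{Our results}

\subsubsection{Additive guarantees}

We show that the degree bounds can be met up to an error that depends only on $k$. All our algorithms are deterministic, and run in polynomial time with $k$ part of the input.

\begin{theorem}\label{t:add}
Each of the five problems admits ratio $(\infty,\,b(v)+60k2^k)$.
\end{theorem}

With costs, the coefficient of $b(v)$ can be made arbitrarily close to $1$.

\begin{theorem}\label{t:cost}
Let $0<\epsilon\le1/2$. Directed {\DB} {\kOS} admits ratio $\bigl(\frac1\epsilon,\frac{b(v)}{1-\epsilon}+30k2^k\bigr)$. Its undirected version, and directed and undirected {\DB} {\kCS}, admit ratio $\bigl(O(\frac1\epsilon),\frac{b(v)}{1-\epsilon}+60k2^k\bigr)$.
\end{theorem}

\subsubsection{A nearly matching lower bound}

In view of \cite{LS} one might expect the right additive error to be $O(k)$. In fact the exponential term in Theorem~\ref{t:add} is necessary, and so is its base.

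\begin{theorem}\label{t:hard}
There is an absolute constant $c_0>0$ such that for every fixed $k\ge14$ and each of the five problems, the following tasks are NP-hard.
\begin{itemize}
\item[\rm(i)] To achieve ratio $\bigl(\infty,\,(1+c_0/k)\,b(v)+2^{k-12}\bigr)$.
\item[\rm(ii)] To achieve maximum degree at most $\Delta^*+2^{k-12}$ in the minimum-degree version.
\end{itemize}
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the best additive error is $2^{k+O(\log k)}$. In particular, the $O(k)$ guarantee of \cite{LS} cannot be extended to bounds on non-terminals. Part (i) also rules out a polynomial time scheme with degrees $(1+\epsilon)b(v)+\mathrm{poly}(k,1/\epsilon)$.

\subsubsection{Constant ratios for $k$-connectivity}

For {\kCS}, Theorems~\ref{t:add} and~\ref{t:cost} rely on a reduction to out-connectivity. The earlier reductions add $O(k^2)$ \cite{Nut} or $O(k\sqrt k)$ \cite{FNR} to the degrees. Ours adds $O(k)$. This is only a constant factor, since $b(v)\ge k$ in a feasible instance.

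\begin{theorem}\label{t:red}
Suppose that directed {\DB} {\kOS} admits ratio $(\alpha,\beta(b(v)))$, and that {\kCS} without degree bounds admits ratio $\rho$. Then {\DB} {\kCS} admits ratio $(\alpha+\rho,\,\beta(b(v))+k)$ in digraphs and $(2\alpha+\rho,\,\beta(b(v))+2k)$ in undirected graphs.

Consequently, for all $n$ and $k$, it admits ratio $(14,\,2b(v)+3k-1)$ in digraphs and $(27,\,2b(v)+4k-1)$ in undirected graphs. Its minimum-degree version can be approximated within factors $5$ and $6$, respectively.
\end{theorem}

\paragraph{Remark.}
The result of \cite{BN} is used only to supply the value of $\rho$. No statement about degrees depends on it.

\subsection{Organization}

Section~\ref{s:bisets} derives Theorems~\ref{t:add} and~\ref{t:cost} from a statement about biset functions. Section~\ref{s:rounding} gives the algorithm and reduces that statement to a property of extreme points. Section~\ref{s:laminar} develops the structure behind this property, and Section~\ref{s:count} proves it. Sections~\ref{s:hard} and~\ref{s:red} prove Theorems~\ref{t:hard} and~\ref{t:red}.

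\section{Biset formulation (Theorems~\ref{t:add} and~\ref{t:cost})}\label{s:bisets}

\subsection{The LP relaxation}

We use the relaxation of Frank and Jord\'an \cite{FJ} in the notation of \cite{FNR}. A \emph{biset} is a pair $\hat S=(S,S^+)$ with $S\subseteq S^+\subseteq V$. Its \emph{inner part} is $S$ and its \emph{boundary} is $\Gamma(\hat S)=S^+\setminus S$. It is \emph{proper} if $S\neq\emptyset$ and $S^+\ne V$. Containment, intersection, and union are taken componentwise, and $\hat X\setminus\hat Y=(X\setminus Y^+,X^+\setminus Y)$.

An arc \emph{covers} $\hat S$ if it goes from $V\setminus S^+$ to $S$. An undirected edge covers $\hat S$ if one of its orientations does. Let $\delta_F(\hat S)$ be the set of edges of $F$ that cover $\hat S$. An edge covering $\hat X\cap\hat Y$ or $\hat X\cup\hat Y$ covers $\hat X$ or $\hat Y$, and
\begin{equation}\label{e:mod}
|\Gamma(\hat X)|+|\Gamma(\hat Y)|=|\Gamma(\hat X\cap\hat Y)|+|\Gamma(\hat X\cup\hat Y)|.
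\end{equation}

Let $f$ be an integer-valued function on bisets. An \emph{$f$-cover} is an edge set $F$ with $|\delta_F(\hat S)|\ge f(\hat S)$ for all $\hat S$. Let $E(v)$ be the set of edges of $E$ that count toward the degree of $v$. The polytope $P(f,b,E)$ consists of all $x\in[0,1]^E$ such that
\[
x(\delta_E(\hat S))\ge f(\hat S)\quad\text{for every biset }\hat S,
\qquad
x(E(v))\le b(v)\quad\text{for every }v\in B.
\]
For an edge set $J$, the \emph{residual function} is $f_J(\hat S)=f(\hat S)-|\delta_J(\hat S)|$.

\subsection{Admissible functions}

Call a biset \emph{positive} if $f(\hat S)>0$, and consider the inequalities
\begin{align}
f(\hat X)+f(\hat Y)&\le f(\hat X\cap\hat Y)+f(\hat X\cup\hat Y),\label{e:sup}\\
f(\hat X)+f(\hat Y)&\le f(\hat X\setminus\hat Y)+f(\hat Y\setminus\hat X).\label{e:neg}
\end{align}
We say that $f$ is \emph{$k$-admissible} if every positive biset has $f(\hat S)\le k$ and $|\Gamma(\hat S)|\le k-1$, and the following holds.
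\begin{itemize}
\item In the directed case, positive bisets $\hat X,\hat Y$ with $X\cap Y\neq\emptyset$ satisfy \eqref{e:sup} (intersecting supermodularity).
\item In the undirected case, any two positive bisets satisfy \eqref{e:sup} or \eqref{e:neg} (skew supermodularity).
\end{itemize}
By the standard inequalities for $|\delta_J(\cdot)|$, the residual functions of a $k$-admissible function are $k$-admissible; see \cite[Section~3]{FNR}. Put
\[
\theta=30k2^k\ \text{ for digraphs},\qquad \theta=60k2^k\ \text{ for undirected graphs}.
\]

\begin{theorem}[Implies Theorems~\ref{t:add} and~\ref{t:cost}]\label{t:f}
Let $f$ be $k$-admissible and $P(f,b,E)\ne\emptyset$. Let $0\le\epsilon\le1/2$ in the directed case, and $\epsilon=0$ in the undirected case. Suppose that the constraints of the residual functions can be separated in polynomial time. Then one can find in polynomial time an $f$-cover $J$ with
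\[
\deg_J(v)\le\frac{b(v)}{1-\epsilon}+\theta\qquad(v\in B).
\]
If $\epsilon>0$, then also $c(J)\le\frac1\epsilon\min\{c\cdot x\colon x\in P(f,b,E)\}$.
\end{theorem}

\subsection{Applications}\label{ss:apps}

For element-connectivity, let
\[
f(\hat S)=\max\{r(u,v)\colon u\in S\cap T,\ v\in T\setminus S^+\}-|\Gamma(\hat S)|
\]
if $\Gamma(\hat S)\cap T=\emptyset$ and such a pair $u,v$ exists, and $f(\hat S)=0$ otherwise. This function is skew supermodular \cite{FJW}, and hence $k$-admissible.

For directed $k$-out-connectivity, let $f(\hat S)=k-|\Gamma(\hat S)|$ if $S\ne\emptyset$ and $s\notin S^+$, and $f(\hat S)=0$ otherwise. This function is $k$-admissible by \eqref{e:mod}.

In both cases Menger's theorem identifies the $f$-covers with the subgraphs of the required connectivity, and separation amounts to minimum cut computations. So Theorem~\ref{t:f} gives our claims for these two problems.

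Undirected out-connectivity reduces to the directed case as in \cite{Nut}. First note the following fact.
\begin{quote}
$(*)$\quad In an inclusion-minimal $k$-out-connected digraph, every in-degree is at most $k$.
\end{quote}
Indeed, arcs entering $s$ are useless. For $v\ne s$, fix $k$ internally disjoint paths from $s$ to $v$. They meet the demand of every biset with $v$ in its inner part, so all other arcs entering $v$ can be deleted.

Now replace each undirected edge by two opposite arcs, solve the directed instance, make the solution minimal, and forget the directions. By $(*)$, ratio $(\alpha,\beta(b(v)))$ turns into $(2\alpha,\beta(b(v))+k)$.

Finally, the claims for {\kCS} follow from Theorem~\ref{t:red}, since $30k2^k+2k\le60k2^k$.

\section{The iterative rounding algorithm (Theorem~\ref{t:f})}\label{s:rounding}

An edge is \emph{charged} if it belongs to $E(v)$ for some $v\in B$, and \emph{free} otherwise. These terms refer to the current set $B$, which shrinks as the algorithm runs. Put $b_J(v)=b(v)-(1-\epsilon)\deg_J(v)$. The algorithm uses the two rounding thresholds of \cite{BKN}. What is new is the proof that it makes progress on bisets.

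\boxedtext{\textbf{Algorithm} \textsc{TwoThresholds}
\begin{description}\setlength{\itemsep}{0pt}
\item[Step 1:] Set $J:=\emptyset$.
\item[Step 2:] If $E=\emptyset$, return $J$. Otherwise find an extreme point $x$ of $P(f_J,b_J,E)$ minimizing $c\cdot x$.
\item[Step 3:] If some $e\in E$ has $x(e)=0$, delete it and go to Step~2.
\item[Step 4:] If some $e\in E$ has $x(e)\ge1-\epsilon$, or is free and has $x(e)\ge\epsilon$, move it to $J$ and go to Step~2.
\item[Step 5:] Remove from $B$ a node $v$ with $\deg_E(v)\le\theta$, and go to Step~2.
\end{description}}

After each iteration, the restriction of $x$ to the remaining edges is feasible for the new LP. For the degree constraints this holds because a charged edge moves to $J$ only if $x(e)\ge1-\epsilon$. Hence $b_J(v)\ge0$, that is, $\deg_J(v)\le b(v)/(1-\epsilon)$, as long as $v\in B$. After $v$ leaves $B$, its degree grows by at most $\theta$.

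Every edge moved to $J$ has $x(e)\ge\epsilon$, so the move lowers the LP value by at least $\epsilon c(e)$. This gives the cost bound. When $E=\emptyset$, feasibility of the LP says that $J$ is an $f$-cover. It remains to show that the node in Step~5 exists.

\begin{theorem}[Implies Theorem~\ref{t:f}]\label{t:ext}
Let $f$ and $\epsilon$ be as in Theorem~\ref{t:f}, let $b$ be real-valued, and let $x$ be an extreme point of $P(f,b,E)$ with $E\ne\emptyset$. Suppose that $0<x(e)<1-\epsilon$ for every edge and $x(e)<\epsilon$ for every free edge. Then $B\neq\emptyset$, and there are at most $30k2^k|B|$ charged edges. In particular, some $v\in B$ has $\deg_E(v)\le\theta$.
\end{theorem}

In the undirected case $\epsilon=0$, so the hypothesis implies that every edge is charged.

\subsection*{Proof ideas}

An extreme point is determined by degree constraints and a laminar family of bisets. The usual token arguments show that a node of $B$ with many edges creates a surplus of variables over constraints. For bisets this can fail, because one node may lie on the boundaries of many incomparable bisets and spend an edge on each of them. The analysis of \cite{FNR} controls this sharing through the number of leaves of the family. It needs all edge values to be below $1/2$, which is the source of the factor $2$ in the degrees.

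We allow larger values and examine the structure that has no surplus. Subtract from each constraint the constraints of its children. After setting aside $O(k|B|)$ constraints, every variable occurs at most twice and every constraint has at least two variables. So most of the system consists of paths of two-variable constraints, which we call threads.

A charged edge ceases to cover the bisets along a branch only when a new node of $B$ enters the outer part. Boundaries have fewer than $k$ nodes, and we deduce that a thread of charged edges has tree-depth at most $k+1$. A path of tree-depth $d$ has fewer than $2^d$ nodes \cite{NO}. The lower bound in Section~\ref{s:hard} is built from the path on which this estimate is tight.

\section{Laminar biset families and their threads}\label{s:laminar}

In this section and the next, $x$ is as in Theorem~\ref{t:ext}. A biset family is \emph{laminar} if any two incomparable members $\hat X,\hat Y$ satisfy $X\cap Y=\emptyset$. It is \emph{strongly laminar} if they satisfy $X\cap Y^+=X^+\cap Y=\emptyset$. Let $\chi(\hat S)\in\{0,1\}^E$ be the incidence vector of $\delta_E(\hat S)$. We use the standard outcome of uncrossing the tight positive bisets; see \cite[Section~4]{FNR} and \cite{FJW,Nut}.

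\begin{lemma}\label{l:rank}
There is a biset family $\Lset$, laminar in the directed case and strongly laminar in the undirected case, such that $x(\delta_E(\hat S))=f(\hat S)\ge1$ for all $\hat S\in\Lset$, the vectors $\chi(\hat S)$, $\hat S\in\Lset$, are linearly independent, and $|E|\le|\Lset|+|B|$.
\end{lemma}

Containment makes $\Lset$ a rooted forest. The \emph{owner} of a node $v$ is the smallest member of $\Lset$ with $v$ in its inner part, if there is one. The \emph{row} of $\hat S\in\Lset$ is
\[
a_{\hat S}=\chi(\hat S)-\sum_{\hat R\text{ a child of }\hat S}\chi(\hat R).
\]
The rows arise from the vectors $\chi(\hat S)$ by a unitriangular transformation. So they are linearly independent, and each $a_{\hat S}\cdot x$ is an integer. We say that $e$ is \emph{incident} to $\hat S$ if $a_{\hat S}(e)\ne0$.

\subsection{Sides of an edge}

Let $e=uv$, where $v$ is the head of $e$ in the directed case and either end in the undirected case. The \emph{$v$-side} of $e$ is
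\[
\{\hat S\in\Lset\colon v\in S,\ u\notin S^+\}.
\]
An arc has one side, and an undirected edge has two disjoint sides. The members of $\Lset$ covered by $e$ are exactly those on its sides.

A nonempty $v$-side is an ascending path in the forest. Its \emph{start} is its smallest member, which is the owner of $v$. Its \emph{stop} is the parent of its largest member, if that parent exists. The stop $\hat S$ does not belong to the side, and it satisfies $u\in S^+$. By the definition of the rows, $a_{\hat S}(e)$ is the number of sides of $e$ that start at $\hat S$ minus the number that stop at $\hat S$.

\begin{lemma}\label{l:stop}
If an undirected edge has two nonempty sides, then either they have the same stop or neither has a stop.
\end{lemma}
\begin{proof}
Let $\hat X$ and $\hat Y$ be the largest members of the $v$-side and the $u$-side of $uv$. Suppose that $\hat X$ has a parent $\hat S$. Then $u\in S^+\cap Y$, so $\hat S$ and $\hat Y$ are comparable by strong laminarity. Since $v\in S\setminus Y^+$, the biset $\hat S$ properly contains $\hat Y$. Hence $\hat Y$ has a parent $\hat S'\subseteq\hat S$. The symmetric argument gives $\hat S\subseteq\hat S'$.
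\end{proof}

So every edge has at most one stop. Its coefficient is $1$ at a start. At its stop the coefficient is $-2$ if it has two nonempty sides, and $-1$ otherwise.

\subsection{Marked bisets}

As in \cite{FNR}, call $\hat S\in\Lset$ \emph{black} if $S\cap B\ne\emptyset$ and \emph{white} otherwise. Descendants of white bisets are white. Put
\[
\lambda(\hat S)=|S^+\cap B|.
\]
If $\hat S$ is white, then $S^+\cap B\subseteq\Gamma(\hat S)$, so $\lambda(\hat S)\le k-1$.

The \emph{type} of a black biset is the pair $(S\cap B,S^+\cap B)$. Bisets of one type have intersecting inner parts, so they form a chain. Any biset between two of them has the same type. We \emph{mark} the smallest biset of each type. We also mark every biset to which only one edge is incident. Rows are nonzero, so at least two edges are incident to every unmarked biset.

\begin{lemma}\label{l:marked}
At most $4k|B|$ bisets are marked.
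\end{lemma}
\begin{proof}
The sets $S\cap B$ of the black bisets form a laminar family of nonempty subsets of $B$, so there are at most $2|B|$ of them. The bisets with a given set $S\cap B$ form a chain. Along this chain the sets $\Gamma(\hat S)\cap B$ are nested and have size at most $k-1$. Hence there are at most $2k|B|$ types.

Suppose that $e$ is the only edge incident to $\hat S$. Then $a_{\hat S}(e)x(e)$ is an integer and $0<x(e)<1$. So $a_{\hat S}(e)=-2$ and $x(e)=1/2$. Thus $e$ is undirected, both its sides are nonempty, and $\hat S$ is its stop. Since $e$ is charged, it covers the owner of a node of $B$. There are at most $|B|$ such owners. Each is tight and has demand at most $k$, so it is covered by at most $2k$ edges of value $1/2$. As $e$ determines $\hat S$, at most $2k|B|$ bisets have only one incident edge.
\end{proof}

\begin{lemma}\label{l:two}
An edge $e$ is incident to at most two unmarked bisets. If it is incident to two, then they are the start and the stop $\hat S$ of one side of $e$. If moreover $e$ is charged, then every biset $\hat R$ on that side is white and has $\lambda(\hat R)<\lambda(\hat S)$.
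\end{lemma}
\begin{proof}
The first two claims are clear for an arc. An undirected edge has an end in $B$. The owner of a node of $B$ is the smallest biset of its type, so it is marked. Hence at most one start of the edge is unmarked, and the two claims follow from Lemma~\ref{l:stop}.

Now let $e=uv$ be charged, and let the side in question be the $v$-side. Then $u\in B$. For an arc this is the definition of a charged edge. For an undirected edge it holds because the owner of $v$ is unmarked, so $v\notin B$. Every $\hat R$ on the side has $R^+\subseteq S^+$ and $u\in S^+\setminus R^+$. Therefore $\lambda(\hat R)<\lambda(\hat S)$.

It remains to show that the largest member $\hat R$ of the side, which is a child of $\hat S$, is white. This is clear if $\hat S$ is white. Otherwise $\hat S$ is black and unmarked, so it has a child $\hat R'$ of the same type. We have $\hat R\ne\hat R'$, because $\lambda(\hat R)<\lambda(\hat S)=\lambda(\hat R')$. Hence $R$ is disjoint from $R'$, which contains all of $S\cap B$.
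\end{proof}

\subsection{Threads}

Let $\Uset_2$ be the set of unmarked bisets with exactly two incident edges, and let $\Uset_3$ be the set of those with at least three. An edge is \emph{internal} if it is incident to two members of $\Uset_2$. The internal edges form a multigraph of maximum degree at most two on $\Uset_2$. Its components are the \emph{threads}.

Adjacent members of a thread are comparable, by Lemma~\ref{l:two}. Consequently every connected part of a thread has a \emph{top}, a member that contains all the others. To see this, take a maximal member $\hat S$ of the part. Within the part, a neighbor of a member contained in $\hat S$ is comparable with $\hat S$, and so is also contained in $\hat S$.

\begin{lemma}[Thread Lemma]\label{l:thread}
Every thread is a path, and has at most $2^{k+1}-2$ charged internal edges.
\end{lemma}
\begin{proof}
We begin with an observation. Let $K$ be a connected part of a thread whose edges are all charged, and let $\hat S$ be its top. Let $\hat R$ be the top of a component of $K-\hat S$. An edge joining this component to $\hat S$ has its start contained in $\hat R$ and its stop at $\hat S$. So $\hat R$ lies on the corresponding side, and Lemma~\ref{l:two} gives
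\begin{equation}\label{e:drop}
\hat R\text{ is white}\quad\text{and}\quad\lambda(\hat R)<\lambda(\hat S).
\end{equation}

\emph{Cycles.} Suppose that a thread $K$ is a cycle, possibly of length two. Let $\hat S$ be its top, and let $e,e'$ be the edges incident to $\hat S$. Both stop at $\hat S$. No member of $K-\hat S$ has a coefficient $-2$. This is immediate for arcs. In the undirected case these members are white by \eqref{e:drop}, whereas the stop of a charged edge with two nonempty sides is black.

So when we add the rows of $K-\hat S$, all edges other than $e$ and $e'$ cancel. The sum is $\mathbf 1_e+\mathbf 1_{e'}$, where $\mathbf 1_e$ is the unit vector of $e$. Also $a_{\hat S}=-p\mathbf 1_e-q\mathbf 1_{e'}$ with $p,q\in\{1,2\}$. If $p=q$, the rows are dependent. If $p\ne q$, the sum of all rows of $K$ is $-\mathbf 1_e$ or $-\mathbf 1_{e'}$, which makes $x(e)$ or $x(e')$ an integer. Both are impossible, so every thread is a path.

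\emph{Paths whose internal edges are all charged.} A subpath with a white top $\hat S$ has at most $2^{\lambda(\hat S)+1}-1$ members. This follows by induction on $\lambda(\hat S)$, since deleting $\hat S$ leaves at most two subpaths and their tops satisfy \eqref{e:drop}. In particular, such a subpath has at most $2^k-1$ members. Deleting the top of the whole thread leaves at most two subpaths, each with a white top. Hence the thread has at most $2^{k+1}-1$ members and at most $2^{k+1}-2$ internal edges.

\emph{Paths with a free internal edge.} These occur only in the directed case. Let the free edge have value $t<\epsilon$. The two edges incident to a member of the thread have equal values if their coefficients have opposite signs. Otherwise their values sum to $1$. No edge has value $1-t$, because $1-t>1-\epsilon$. Moving along the thread, we find that all its edges have value $t$, and that at every member one edge starts and one stops.

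The thread is therefore a chain $\hat S_1\subset\dots\subset\hat S_m$ whose $i$th internal edge starts at $\hat S_i$ and stops at $\hat S_{i+1}$. The function $\lambda$ is nondecreasing along the chain. If the $i$th edge is charged, then Lemma~\ref{l:two} gives $\lambda(\hat S_i)\le k-1$ and $\lambda(\hat S_i)<\lambda(\hat S_{i+1})$. So at most $k\le2^{k+1}-2$ internal edges are charged.
\end{proof}

\section{Proof of Theorem~\ref{t:ext}}\label{s:count}

Let $\sigma=|E|-|\Uset_2|-|\Uset_3|$. By Lemmas~\ref{l:rank} and~\ref{l:marked},
\begin{equation}\label{e:sigma}
\sigma\le(4k+1)|B|.
\end{equation}
Let $\pi$ be the number of threads and $\ell$ the number of non-internal edges. The threads are paths, so there are $|\Uset_2|-\pi$ internal edges. Hence
\[
\sigma=\ell-\pi-|\Uset_3|.
\]
Each thread has exactly two incidences with non-internal edges. A non-internal edge is incident to at most one member of $\Uset_2$, and to at most two unmarked bisets in total. All edges incident to members of $\Uset_3$ are non-internal, by Lemma~\ref{l:two}. Therefore
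\[
\ell\ge2\pi\qquad\text{and}\qquad2\ell\ge2\pi+3|\Uset_3|.
\]
The second inequality gives $\sigma\ge(\ell-\pi)/3$. Together with the first, this yields $\pi\le3\sigma$ and $\ell\le6\sigma$.

If $B=\emptyset$, then $\pi=\ell=0$ by \eqref{e:sigma}, contradicting $E\ne\emptyset$. By Lemma~\ref{l:thread}, the number of charged edges is at most
\[
\ell+(2^{k+1}-2)\pi\le6\cdot2^k\sigma\le6(4k+1)2^k|B|\le30k2^k|B|.
\]
A charged edge contributes $1$ to $\sum_{v\in B}\deg_E(v)$ in the directed case, and at most $2$ in the undirected case. So some $v\in B$ has $\deg_E(v)\le\theta$. \qed

\section{Proof of Theorem~\ref{t:hard}}\label{s:hard}

We reduce from the following problem. The input is a CNF formula in which every clause has three distinct variables and every variable occurs in exactly five clauses. Feige \cite{Fei} proved that there is a constant $0<\eta<1$ for which it is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies at least an $\eta$ fraction of the clauses.

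Fix $k\ge14$ and put
\[
h=k-7,\qquad M=2^{h-3}=2^{k-10},\qquad c_0=\eta/100.
\]
Note that $M\ge k$. Let $N$ be the number of variables, so there are $5N/3$ clauses. By taking disjoint copies of the formula, we may assume that $N\ge16kM/\eta$.

A variable will be represented by a path of $2^h$ unit intervals, each choosing its left or right end. The cuts, together with tight degree bounds on a few nodes, force almost all these choices to agree. A false literal then adds $M$ edges at a node that represents its clause.

\subsection{The construction}

\paragraph{Core and hubs.}
The \emph{core} is the $k$th power of a sufficiently long path. It is $k$-connected and has maximum degree $2k$. Every edge that we attach to the core uses a new core node. Let $s$ be any core node.

The \emph{hubs} are further nodes $w_0,\dots,w_h$, and one node $u_C$ for each clause $C$. The set $B$ is the set of hubs. An \emph{anchor} of a hub is a new node adjacent to that hub and to $k-1$ core nodes. Every hub gets $k$ anchors.

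\paragraph{Cliques.}
For $0\le p\le2^h$, let $\nu(p)$ be the largest $j\le h$ such that $2^j$ divides $p$. Each variable has its own copy of the dyadic intervals
\[
I=[\,a2^j,(a+1)2^j\,]\subseteq[0,2^h],\qquad0\le j\le h,\quad a\in\mathbb Z.
\]
We call $j$ the \emph{level} of $I$. The intervals of a variable form a binary tree whose \emph{leaves} are those of level $0$. For $I$ of level $j$, let $Q_I$ consist of $w_0,\dots,w_{j-1}$ and the hubs of the five clauses containing the variable. Thus $|Q_I|=j+5$.

For each $I$ we create a clique $K_I$ with $k-1$ \emph{upper}, $k-1$ \emph{middle}, and $k-1$ \emph{lower} nodes. If $j<h$, we join the upper nodes of $K_I$ to the lower nodes of the parent's clique by a matching of size $k-6-j$. If $j=h$, then $k-6-j=1$, and the matching is a single edge from an upper node to the core.

\paragraph{Ports.}
A \emph{port} of $I$ is a new node adjacent to all middle nodes of $K_I$. For every $I$ and every $q\in Q_I$ we add a \emph{fixed port} of $I$, which has one more edge, to $q$.

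A leaf $I=[p-1,p]$ has two further ports. Its \emph{left port} has a \emph{left edge} to $w_{\nu(p-1)}$, and its \emph{right port} has a \emph{right edge} to $w_{\nu(p)}$. Each of these two ports also has one \emph{spare edge}, defined as follows.

For each variable, assign disjoint sets of $M$ leaves to its five clauses. Consider a leaf assigned to $C$. If the variable occurs positively in $C$, the spare edge of the left port goes to $u_C$. If it occurs negatively, the spare edge of the right port goes to $u_C$. Every other spare edge goes to an upper node of the clique of its own leaf.

This defines a simple undirected graph $G$. No two hubs are adjacent, and every other node has degree at most $4k$.

\paragraph{Degree bounds.}
An edge at a hub is \emph{fixed} if it goes to an anchor or a fixed port, and \emph{optional} otherwise. Let $\varphi(q)$ be the number of fixed edges at the hub $q$. Set $b(q)=\varphi(q)+\mu(q)$, where
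\[
\mu(w_i)=N2^{h-i-1}\ \ (i<h),\qquad\mu(w_h)=N,\qquad\mu(u_C)=2M.
\]
We have $\varphi(w_i)=k+N(2^{h-i}-1)$ and $\varphi(u_C)=k+3(2^{h+1}-1)$. Since $k\le M\le N$, it follows that
\begin{equation}\label{e:b}
b(w_i)\le3\mu(w_i),\qquad b(u_C)\le51M,\qquad\sum_{i\ge j}\mu(w_i)=N2^{h-j}.
\end{equation}

The \emph{end edges} of an interval are the left edge of its first leaf and the right edge of its last leaf. If $I$ has level $j$, then its end edges go to hubs $w_i$ with $i\ge j$, which lie outside $Q_I$. All other left and right edges of its leaves go to $Q_I$.

For out-connectivity the root is $s$. For element-connectivity the terminals are the non-hubs, and all requirements equal $k$. For the directed problems we replace each edge by two opposite arcs.

\subsection{From an assignment to a subgraph}

\begin{lemma}\label{l:yes}
If the formula is satisfiable, then $G$ has a $k$-connected spanning subgraph that respects the degree bounds. Hence all five instances are feasible.
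\end{lemma}
\begin{proof}
Fix a satisfying assignment. For a true variable, delete all its right edges and the spare edges of its left ports. For a false variable, delete all its left edges and the spare edges of its right ports. Keep everything else.

The remaining left or right edges of a variable use the positions $0,\dots,2^h-1$, or the positions $1,\dots,2^h$, once each. Since $\nu(0)=\nu(2^h)$, the hub $w_i$ keeps exactly $\mu(w_i)$ optional edges. The hub $u_C$ keeps $M$ optional edges for each false literal of $C$, so at most $2M$. Thus the bounds hold.

Delete a set $X$ of at most $k-1$ nodes. The rest of the core is connected. Every surviving hub reaches it, since its anchors provide $k$ paths to the core that share only the hub. We show from the top level down that each clique $K_I-X$ reaches the core as well. For $I$ of level $j$, consider the following paths starting in $K_I$:
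\begin{itemize}
\item the $k-6-j$ matching edges to the parent's clique, or to the core;
\item the $j+5$ paths from distinct middle nodes through the fixed ports of $I$ to $Q_I$;
\item one path that descends through the cliques to the first or last leaf of $I$, and finishes with the end edge of $I$ that was kept.
\end{itemize}
The last path begins at a lower node if $j>0$, and at a sixth middle node if $j=0$. It ends at a hub outside $Q_I$. These $k$ paths are pairwise node-disjoint, so one of them avoids $X$. Its last node is already known to reach the core.

Finally, every port and anchor has $k$ neighbors among the hubs, the cliques, and the core, so one of these neighbors survives.
\end{proof}

\subsection{From a subgraph to an assignment}

Call $F\subseteq E(G)$ \emph{valid} if every port and anchor has degree at least $k$ in $F$, and every interval has an end edge in $F$.

A subgraph with the connectivity required by one of the undirected problems is valid. The degree condition is clear. For the other condition, let $A_I$ consist of the cliques and ports of an interval $I$ of level $j$ and of its subintervals. Apart from the end edges of $I$, every edge leaving $A_I$ is one of the $k-6-j$ matching edges above $K_I$, or goes to one of the $j+5$ hubs in $Q_I$. Without an end edge, at most $k-1$ paths from $s$ to $A_I$ can be disjoint in edges and hubs.

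Given a subgraph with the connectivity required by one of the directed problems, let $F$ consist of all edges not incident to a hub, together with the edges whose arc \emph{leaving} a hub was chosen. Then $F$ is valid, by the same arguments applied to the arcs entering a port, an anchor, or $A_I$. The degree of a hub in $F$ equals its out-degree in the given subgraph. So the next lemma applies to all five problems.

\begin{lemma}\label{l:no}
Let $0\le\gamma\le c_0/k$. If some valid $F$ has $\deg_F(q)\le(1+\gamma)b(q)+M/4$ for every hub $q$, then some assignment falsifies fewer than $\eta N$ clauses.
\end{lemma}
\begin{proof}
Anchors and fixed ports have degree exactly $k$ in $G$, so $F$ contains all fixed edges. By \eqref{e:b}, the number of optional edges of $F$ at $w_i$ is at most $(1+3\gamma)\mu(w_i)+M/4$. At $u_C$ it is at most
\begin{equation}\label{e:clause}
2M+51\gamma M+M/4\le5M/2.
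\end{equation}

Call an interval \emph{loose} if $F$ contains both its end edges. Call a leaf \emph{loose-covered} if it or one of its ancestors is loose. There are $N2^{h-j}$ intervals of level $j$, and each has an end edge in $F$. Their end edges are distinct optional edges at the hubs $w_i$ with $i\ge j$. By \eqref{e:b}, at most $3\gamma N2^{h-j}+kM/4$ of these intervals are loose. Using $2^h=8M$, the number of loose-covered leaves is therefore at most
\begin{equation}\label{e:loose}
\sum_{j=0}^h2^j\Bigl(3\gamma N2^{h-j}+\frac{kM}4\Bigr)\le24\gamma kNM+4kM^2.
\end{equation}

Make a variable true if and only if $F$ contains the left end edge of its interval $[0,2^h]$. Suppose that an interval of positive level has its left end edge in $F$ but not its right one. Its left child has the same left end edge. Its right child has the same, missing, right end edge, so by validity its left end edge is in $F$. Thus both children have their left end edges in $F$.

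By induction, a leaf of a true variable that is not loose-covered lacks its right edge. Its right port must then use its spare edge to have degree $k$. Symmetrically, a leaf of a false variable that is not loose-covered uses the spare edge of its left port.

Let $C$ be a falsified clause. Each of the $3M$ leaves assigned to $C$ is loose-covered or contributes an optional edge at $u_C$. By \eqref{e:clause}, at least $M/2$ of them are loose-covered. Different clauses have disjoint sets of assigned leaves. So by \eqref{e:loose}, the number of falsified clauses is at most
\[
48\gamma kN+8kM\le0.48\,\eta N+0.5\,\eta N<\eta N.\qedhere
\]
\end{proof}

Since $M/4=2^{k-12}$ and there are more than $N$ clauses, Lemmas~\ref{l:yes} and~\ref{l:no} prove part~(i).

For part (ii), let $\Delta$ be the larger of $4k$ and $\max_qb(q)$. Give every hub $q$ another $\Delta-b(q)$ anchors. If the formula is satisfiable, then $\Delta^*\le\Delta$, as in Lemma~\ref{l:yes}. Conversely, every subgraph of the required connectivity uses all edges from the hubs to the new anchors. If its maximum degree is at most $\Delta+M/4$, then discarding the new anchors leaves a valid set to which Lemma~\ref{l:no} applies with $\gamma=0$. \qed

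\section{Proof of Theorem~\ref{t:red}}\label{s:red}

As in \cite{Nut,FNR}, we begin with the external root of Khuller and Raghavachari \cite{KR}. Those reductions then add $O(k)$ systems of $k$ disjoint paths and sum their contributions to the degrees. We show instead that \emph{every} inclusion-minimal augmentation has degree at most $k$. It can therefore be extracted from the output of any algorithm that ignores the degree bounds.

\boxedtext{\textbf{Algorithm} \textsc{RootAndPrune}
\begin{description}\setlength{\itemsep}{0pt}
\item[Step 1:] Choose $R\subseteq V$ with $|R|=k$. If $G$ is undirected, replace each edge by two opposite arcs. Add a root $s$, without a degree bound, and a zero-cost arc from $s$ to each node of $R$.
\item[Step 2:] Run the $(\alpha,\beta(b(v)))$-approximation for directed $k$-out-connectivity, and make its output inclusion-minimal. Let $J$ be the set of edges of $G$ that it uses.
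\item[Step 3:] Compute a $\rho$-approximate $k$-connected spanning subgraph $(V,H)$ of $G$, ignoring the degree bounds. If costs do not matter, take $H=E$.
\item[Step 4:] Find an inclusion-minimal $F\subseteq H\setminus J$ such that $J\cup F$ is $k$-connected. Return $J\cup F$.
\end{description}}

A graph with $n>k$ is $k$-connected if and only if it covers every proper biset whose boundary has at most $k-1$ nodes. If such a biset $\hat S$ is not covered by $J$, then
\begin{equation}\label{e:R}
S\cap R\ne\emptyset,
\end{equation}
since otherwise $\Gamma(\hat S)$ would separate $s$ from $S$ in the digraph of Step~2. The proof of the next lemma uses an uncrossing of critical edges that goes back to Mader \cite{Mad72,Mad85}.

\begin{lemma}\label{l:prune}
We have $\deg_F(v)\le k$ for every $v\in V$.
\end{lemma}
\begin{proof}
Consider the edges $e=vw$ of $F$ that count toward the degree of $v$. By minimality, for each of them there is a proper biset $\hat X_e$ with $|\Gamma(\hat X_e)|\le k-1$ and $\delta_{J\cup F}(\hat X_e)=\{e\}$. We may assume that $w\in X_e$ and $v\notin X_e^+$. In the undirected case this may require passing to $(V\setminus X_e^+,V\setminus X_e)$. If the sets $X_e$ are pairwise disjoint, then \eqref{e:R} gives $\deg_F(v)\le|R|=k$.

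Otherwise, let $e=vw$ and $e'=vw'$ be distinct edges with $X_e\cap X_{e'}\ne\emptyset$. Put $\hat Y=\hat X_e\cap\hat X_{e'}$ and $\hat Z=\hat X_e\cup\hat X_{e'}$. Both are proper, since $v\notin Z^+$. The only edges of $J\cup F$ that can cover them are $e$ and $e'$.

As $e$ does not cover $\hat X_{e'}$, we have $w\notin X_{e'}$. Likewise $w'\notin X_e$. So $\hat Y$ is not covered by $J\cup F$, which forces $|\Gamma(\hat Y)|\ge k$. By \eqref{e:mod}, $|\Gamma(\hat Z)|\le k-2$.

The biset $(Z,Z^+\cup\{v\})$ is not covered by $J\cup F$ and has at most $k-1$ boundary nodes. Hence it is not proper, that is, $Z^+=V\setminus\{v\}$. Apart from $e$ and $e'$, every edge of $J\cup F$ counted at $v$ therefore ends in $\Gamma(\hat Z)$. Since $G$ is simple, $\deg_{J\cup F}(v)\le k$.
\end{proof}

An optimal $k$-connected subgraph, bidirected if necessary and extended by the arcs from $s$, is feasible for the instance of Step~2. In the directed case $J$ thus costs at most $\alpha$ times the optimum, and $\deg_J(v)\le\beta(b(v))$ for $v\in B$. In the undirected case $J$ costs at most $2\alpha$ times the optimum, and $\deg_J(v)\le\beta(b(v))+k$ by fact $(*)$ of Section~\ref{ss:apps}. The set $F$ costs at most $\rho$ times the optimum, and by Lemma~\ref{l:prune} it adds at most $k$ to each degree. This proves the reduction.

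For the numerical ratios, use $(\alpha,\beta(b(v)))=(2,2b(v)+2k-1)$ from \cite[Theorem~1.1]{FNR}. Use $\rho=12$ for digraphs and $\rho=23$ for undirected graphs, from \cite[Theorem~1]{BN}. The factors $5$ and $6$ follow because $\Delta^*\ge k$. \qed

\section{Conclusion}

Degree bounds under node-connectivity requirements can be met up to an additive error, as they can under edge-connectivity requirements. The error is $2^k$ up to a factor $O(k)$, rather than linear in $k$.

Three questions remain open. The first is whether the factor $k$ in Theorem~\ref{t:add} can be removed. The second concerns costs: our purely additive result has no cost guarantee, and we do not know whether the undirected problems admit one that depends only on $k$. The third is whether, for each fixed $\epsilon>0$, the additive term in Theorem~\ref{t:cost} can be made polynomial in $k$. Theorem~\ref{t:hard} shows that it must be exponential once $\epsilon$ is a small multiple of $1/k$.

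\end{document}
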